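\documentclass{amsart}
\usepackage{amssymb}
\title{On monotonicity of F-blowups via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\cO{\mathcal{O}}
\def\fm{\mathfrak m}
\def\sm{\mathrm{sm}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\FB}{FB}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\length}{length}

\begin{document}

\begin{abstract}
Yasuda proved that each F-blowup of an F-pure variety dominates the preceding one, and gave a criterion for domination near a point when the variety is arbitrary. We deduce both theorems directly from the definition of the F-blowup in the Hilbert scheme, by choosing a suitable basis for the coordinate ring of a fat point. The argument also shows that his criterion is an open condition and depends only on a length.
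\end{abstract}

\maketitle

\section{Introduction}

F-blowups, defined by Yasuda \cite{Y-flat}, form a canonical sequence of birational models of a variety in positive characteristic. In \cite{Y-mono} he proved two theorems on the existence of morphisms between consecutive members of this sequence. The aim of this note is to give one elementary proof of both.

Let $X$ be a $d$-dimensional variety over an algebraically closed field $k$ of characteristic $p>0$. For $e\ge 0$, let
\[
F_{e}:X_{e}\to X
\]
be the finite homeomorphism given by $\cO_{X}\subset\cO_{X}^{1/p^{e}}$. If $x$ is a smooth point with local coordinates $t_{1},\dots,t_{d}$, then $F_{e}^{-1}(x)$ has coordinate ring
$k[t_{1}^{1/p^{e}},\dots,t_{d}^{1/p^{e}}]/(t_{1},\dots,t_{d})$, and so has length $p^{ed}$.

\begin{defn}[\cite{Y-flat}]\label{def-FB}
The \emph{$e$-th F-blowup} $\FB_{e}(X)$ is the reduced closed subscheme
\[
\overline{\{F_{e}^{-1}(x)\mid x\in X_{\sm}\}}\subset\Hilb_{p^{ed}}(X_{e}).
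\]
\end{defn}

The rule $F_{e+1}^{-1}(x)\mapsto F_{e}^{-1}(x)$, $x\in X_{\sm}$, determines a birational map
\[
\rho_{e}:\FB_{e+1}(X)\dashrightarrow\FB_{e}(X).
\]
(This fact too will come out of the proof; see Corollary \ref{cor-structure}.) The sequence of F-blowups is called \emph{monotone} if every $\rho_{e}$ is a morphism. Monotonicity can fail for curves \cite[Example 5.5]{Y-mono} and for normal surfaces \cite[\S 4]{HSY}. Recall that $X$ is \emph{F-pure} \cite{HR} if $\cO_{X}$ is locally a direct summand of the $\cO_{X}$-module $\cO_{X}^{1/p}$ under the natural inclusion. The main theorem of \cite{Y-mono} is the following.

\begin{thm}[{\cite[Theorem 1.2]{Y-mono}}]\label{thm-F-pure}
Every F-pure variety has a monotone sequence of F-blowups.
\end{thm}

The local theorem makes no assumption on $X$. A point $Z\in\FB_{e+1}(X)$ is a finite subscheme of $X_{e+1}$, and we write $\bar Z$ for its scheme-theoretic image in $X_{e}$. Yasuda considers the condition
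\begin{equation*}
\bar Z\in\FB_{e}(X).\tag{$*$}
\end{equation*}
The first assertion below is \cite[Theorem 1.3]{Y-mono}. The second is a by-product of the present proof.

\begin{thm}\label{thm-local}
Let $Z\in\FB_{e+1}(X)$.
\begin{enumerate}
\item If $Z$ satisfies $(*)$, then $\rho_{e}$ is regular near $Z$ and sends $Z$ to $\bar Z$.
\item We have $\length\bar Z\le p^{ed}$, with equality if and only if $Z$ satisfies $(*)$. This is an open condition on $Z$.
\end{enumerate}
\end{thm}

Yasuda's proof of Theorem \ref{thm-F-pure} has two parts. First, $\FB_{e}(X)$ is identified with the universal flattening of $\cO_{X}^{1/p^{e}}$. This part is quoted from \cite[\S 2.1]{Y-flat}, where a morphism $\FB_{e}(X)\to X$ is constructed by studying the tangent spaces of a graph closure, and $\FB_{e}(X)$ is then compared with a relative Hilbert scheme and a Quot scheme. Second, a flattening of a module flattens its direct summands. The second part takes only a few lines, and it is all that remains if one adopts the universal flattening as the definition, as in \cite{HSY}. For the theorem as stated in \cite{Y-mono} and above, the work lies in the first part. His proof of the local theorem needs a further graph closure and a further computation of tangent vectors.

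The proof given here avoids the first part altogether. It uses no tangent spaces, graph closures, Quot schemes or flattenings, nor even the morphism to $X$. We choose a basis of the coordinate ring of $Z$, which remains a basis at nearby points. If $p^{ed}$ of its members come from $X_{e}$, then they span a flat family of subschemes of $X_{e}$, and this family defines $\rho_{e}$. If $X$ is F-pure, then a basis adapted to the splitting has this property.

The use of $\cO_{X}^{1/p^{e}}$ as a direct summand of $\cO_{X}^{1/p^{e+1}}$, and the idea of looking at $\bar Z$, are taken from \cite{Y-mono}. Toda and Yasuda \cite[\S 4]{TY} record the dimensions of the two parts into which a Frobenius splitting cuts a fat point, in order to describe an F-blowup as a moduli space of stable modules. Charts of the Hilbert scheme given by a fixed basis are standard; see \cite{Haiman,GLS}. The map $Z\mapsto\bar Z$ also has an analogue in invariant theory, the quotient-scheme map of \cite[\S 3]{Brion}.

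\subsection*{Outline of the paper}
Section \ref{sec-prelim} fixes notation and reduces matters to the affine case. Theorem \ref{thm-F-pure} is proved in Section \ref{sec-proof}. In Section \ref{sec-local} we read off Theorem \ref{thm-local}, and the morphism $\FB_{e}(X)\to X$, from the same argument.

\subsection*{Conventions}
Varieties are integral, separated and of finite type over $k$. Points are closed points, and $X_{\sm}$ is the smooth locus of $X$. The coordinate ring of a finite $k$-scheme $Z$ is written $k[Z]$.

\section{Preliminaries}\label{sec-prelim}

We use the Hilbert scheme only through its defining property: a morphism $V\to\Hilb_{n}(T)$ is the same as a closed subscheme of $V\times_{k}T$ which is finite and locally free of degree $n$ over $V$.\footnote{If $T$ is not quasi-projective, $\Hilb_{n}(T)$ is in general a separated algebraic space of finite type; see \cite{Rydh}. The proof of Lemma \ref{lem-support} is valid in that setting. After it we need only affine $T$, for which $\Hilb_{n}(T)$ is a scheme \cite{GLS}.} In particular, if $U\subset T$ is open, then so is $\Hilb_{n}(U)\subset\Hilb_{n}(T)$.

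Fix integers $0\le e\le e'$, the main case being $e'=e+1$. Put
\[
Y:=\FB_{e'}(X),\qquad n:=p^{ed},\qquad N:=p^{e'd},\qquad Z_{x}:=F_{e'}^{-1}(x)\quad(x\in X_{\sm}).
\]
By Definition \ref{def-FB}, $Y$ is reduced and the points $Z_{x}$ are dense in $Y$. For $Z\in Y$, let $\bar Z$ be the scheme-theoretic image of $Z$ under $X_{e'}\to X_{e}$.

\begin{lem}\label{lem-support}
Every $Z\in Y$ is supported at a single point.
\end{lem}

\begin{proof}
Let $W\to Y$ be the universal family. The morphism $W\times_{Y}W\to Y$ is finite and flat, hence open. The $Z$ with more than one point are the points in the image of the complement of the diagonal. This image is open and contains no $Z_{x}$, so it is empty.
\end{proof}

For an open subset $U\subset X$, we have $\FB_{i}(U)=\FB_{i}(X)\cap\Hilb_{p^{id}}(U_{i})$ for all $i$, because taking closures commutes with restriction to open sets. So, to work near a given $Z\in Y$, we may replace $X$ by any affine neighborhood $\Spec R$ of the point below $Z$. We then put
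\[
A:=R^{1/p^{e}}\ \subset\ B:=R^{1/p^{e'}}.
\]
Thus $k[Z]$ is a quotient of $B$, and $k[\bar Z]$ is the image of $A$ in $k[Z]$. If $\fm_{x}\subset R$ is the ideal of a smooth point $x$, then $k[Z_{x}]=B/\fm_{x}B$, and $A/\fm_{x}A=k[F_{e}^{-1}(x)]$ has dimension $n$.

Over an affine open subset $V=\Spec S$ of $Y$, the universal family is $\Spec E$, where $E$ is a quotient algebra of $S\otimes_{k}B$ which is locally free of rank $N$ over $S$. The fiber of $E$ at $Z'\in V$ is $k[Z']$.

\begin{lem}\label{lem-basis}
Suppose that $b_{1},\dots,b_{N}\in B$ give a basis of $k[Z]$. Then for a small enough affine neighborhood $V$ of $Z$, they give an $S$-basis of $E$, and hence a basis of $k[Z']$ for all $Z'\in V$.
\end{lem}

\begin{proof}
Shrink $V$ so that $b_{1}\wedge\dots\wedge b_{N}\in\bigwedge^{N}E$, which is nonzero at $Z$, vanishes nowhere.
\end{proof}

\section{Proof of Theorem \ref{thm-F-pure}}\label{sec-proof}

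The first step does not require F-purity.

\begin{prop}\label{prop-key}
Let $Z\in Y$ and suppose that $\length\bar Z\ge n$. Then on some open neighborhood $V$ of $Z$, the rule $Z'\mapsto\overline{Z'}$ defines a morphism $V\to\FB_{e}(X)$. It sends each $Z_{x}\in V$ to $F_{e}^{-1}(x)$.
\end{prop}

\begin{proof}
By assumption, $k[Z]$ has a basis given by elements $b_{1},\dots,b_{N}\in B$ with $b_{1},\dots,b_{n}\in A$. Take $V=\Spec S$ and $E$ as in Lemma \ref{lem-basis}.

Let $Z_{x}\in V$. The map $A\to k[Z_{x}]$ factors through the $n$-dimensional space $A/\fm_{x}A$, and $b_{1},\dots,b_{n}$ are independent in $k[Z_{x}]$. Hence its image is spanned by $b_{1},\dots,b_{n}$ and its kernel is $\fm_{x}A$. In particular $\overline{Z_{x}}=F_{e}^{-1}(x)$.

Now expand any $a\in A$ in $E$ as $a=\sum_{i=1}^{N}c_{i}b_{i}$ with $c_{i}\in S$. For $i>n$, we have just seen that $c_{i}$ vanishes at every $Z_{x}\in V$. These points are dense and $S$ is reduced, so $c_{i}=0$. Therefore the image of the algebra homomorphism $S\otimes_{k}A\to E$ is
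\[
E'=Sb_{1}\oplus\dots\oplus Sb_{n}.
\]
Being free of rank $n$, this quotient of $S\otimes_{k}A$ defines a morphism $V\to\Hilb_{n}(X_{e})$.

The fiber of $E'$ at $Z'\in V$ is a quotient of $A$, and it injects into $k[Z']$ because $E'$ is a direct summand of $E$. So the morphism sends $Z'$ to $\overline{Z'}$. It maps the dense set of points $Z_{x}$ of the reduced scheme $V$ into $\FB_{e}(X)$, and so factors through $\FB_{e}(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-F-pure}]
Let $e'=e+1$ and $Z\in Y$. Choose $\Spec R$ so small that $R\subset R^{1/p}$ splits. Taking $p^{e}$-th roots gives a decomposition $B=A\oplus M$ of $A$-modules, and hence of $R$-modules.

Since $A\cup M$ spans $B$, we can choose elements of $A\cup M$ which give a basis of $k[Z]$. By Lemma \ref{lem-basis} and density, they also give a basis of
\[
k[Z_{x}]=A/\fm_{x}A\ \oplus\ M/\fm_{x}M
\]
for some $x\in X_{\sm}$. The first summand has dimension $n$, so exactly $n$ of them lie in $A$. Hence $\length\bar Z\ge n$, and Proposition \ref{prop-key} gives a morphism from a neighborhood of $Z$ to $\FB_{e}(X)$. It agrees with $\rho_{e}$ at the points $Z_{x}$, so $\rho_{e}$ is regular at $Z$.
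\end{proof}

\section{On local domination}\label{sec-local}

\begin{proof}[Proof of Theorem \ref{thm-local}]
Let $e'=e+1$. If $Z$ satisfies $(*)$, then $\length\bar Z=n$. Conversely, if $\length\bar Z\ge n$, then by Proposition \ref{prop-key} every $Z'$ in a neighborhood of $Z$ satisfies $(*)$, and on this neighborhood $\rho_{e}$ is the morphism $Z'\mapsto\overline{Z'}$. Both assertions follow.
\end{proof}

The proof of Theorem \ref{thm-F-pure} thus shows that $(*)$ holds at every point when $X$ is F-pure, which recovers \cite[Proposition 4.1]{Y-mono}. For general $X$, the map $\rho_{e}$ can be regular at a point where $(*)$ fails \cite[Example 5.6]{Y-mono}.

Finally, the morphism to $X$ constructed in \cite[\S 2.1]{Y-flat}, from which the earlier proofs start, is the case $n=1$ of Proposition \ref{prop-key}.

\begin{cor}\label{cor-structure}
For each $i\ge0$, the rule $Z\mapsto F_{i}(Z)$ defines a morphism $\pi_{i}:\FB_{i}(X)\to X$, which is birational and is an isomorphism over $X_{\sm}$. Consequently $\rho_{e}=\pi_{e}^{-1}\circ\pi_{e+1}$ is a birational map over $X$.
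\end{cor}

\begin{proof}
Take $(e,e')=(0,i)$. Then $\FB_{0}(X)=\Hilb_{1}(X)=X$, and the hypothesis $\length\bar Z\ge1$ of Proposition \ref{prop-key} holds for all $Z$. The resulting local morphisms agree on points, so they glue to a morphism $\pi_{i}$.

Over $X_{\sm}$, the finite morphism $F_{i}$ has fibers of constant length and so is flat. Hence $x\mapsto F_{i}^{-1}(x)$ is a morphism, and it is a section of the separated morphism $\pi_{i}^{-1}(X_{\sm})\to X_{\sm}$. It is therefore a closed immersion into $\pi_{i}^{-1}(X_{\sm})$. Its image is dense in the reduced scheme $\FB_{i}(X)$, so it is an isomorphism onto $\pi_{i}^{-1}(X_{\sm})$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Brion}
M.~Brion, \emph{Invariant Hilbert schemes}, Handbook of moduli, Vol.~I, Int. Press, 2013; arXiv:1102.0198.

\bibitem{GLS}
T.~S.~Gustavsen, D.~Laksov and R.~M.~Skjelnes, \emph{An elementary, explicit, proof of the existence of Hilbert schemes of points}, J. Pure Appl. Algebra \textbf{210} (2007), 705--720.

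\bibitem{Haiman}
M.~Haiman, \emph{$t,q$-Catalan numbers and the Hilbert scheme}, Discrete Math. \textbf{193} (1998), 201--224.

\bibitem{HSY}
N.~Hara, T.~Sawada and T.~Yasuda, \emph{F-blowups of normal surface singularities}, Algebra Number Theory \textbf{7} (2013), 733--763.

\bibitem{HR}
M.~Hochster and J.~L.~Roberts, \emph{The purity of the Frobenius and local cohomology}, Adv. Math. \textbf{21} (1976), 117--172.

\bibitem{Rydh}
D.~Rydh, \emph{Representability of Hilbert schemes and Hilbert stacks of points}, Comm. Algebra \textbf{39} (2011), 2632--2646.

\bibitem{TY}
Y.~Toda and T.~Yasuda, \emph{Noncommutative resolution, F-blowups and $D$-modules}, Adv. Math. \textbf{222} (2009), 318--330.

\bibitem{Y-mono}
T.~Yasuda, \emph{On monotonicity of F-blowup sequences}, Illinois J. Math. \textbf{53} (2009), 101--110. Numbering as in arXiv:0803.3373.

\bibitem{Y-flat}
T.~Yasuda, \emph{Universal flattening of Frobenius}, Amer. J. Math. \textbf{134} (2012), 349--378. Numbering as in arXiv:0706.2700.

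\end{thebibliography}

\end{document}
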